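\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=34mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{organization}{Organization}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Cg}{\mathrm{C}_{\mathrm{g}}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Gaussian saturation for comparisons of Brascamp--Lieb forms}
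\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that centred gaussians determine the best constant when a product of forward Brascamp--Lieb forms is bounded by a reverse or inverse form in the same functions. No Lebesgue norm of the individual functions enters such an inequality. In entropic terms, gaussian saturation survives when several marginals of a coupling are required to come from one law. The result contains the saturation theorems of Lieb, Barthe, Barthe--Wolff, Liu--Courtade--Cuff--Verd\'u and Anantharam--Jog--Nair, and the regularized theorems of Bez--Nakamura. The proof couples reversed heat flows, with matrices in the role of exponents. As applications we find the sharp dimension-free Brunn--Minkowski inequality for sums of arbitrary linear images of one set, and we identify the capacity of every bipartite quiver representation as the best constant in an entropy inequality.
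\end{abstract}

\maketitle

\section{Introduction}

The model for the inequalities studied in this paper is
\begin{equation}\label{e:model}
\beta\int_{\R^n}\prod_{a=1}^k f_a(B_ax)\,dx\le\int_{\R^n}h,
\end{equation}
which is to hold for all non-negative functions satisfying
\begin{equation}\label{e:modelhyp}
\prod_{a=1}^k f_a(x_a)\le h(L_1x_1+\cdots+L_kx_k)\qquad(x_a\in\R^{n_a}).
\end{equation}
Here $B_a:\R^n\to\R^{n_a}$ and $L_a:\R^{n_a}\to\R^n$ are given linear maps. The Brascamp--Lieb inequality bounds the left-hand side of \eqref{e:model} from above, and Barthe's inequality bounds the right-hand side from below. We compare the two sides directly, and show that the best constant is always the one seen by centred gaussians:
\begin{equation}\label{e:beta}
\beta^2=\inf_{A_1,\dots,A_k>0}\det\bigg(\sum_{a=1}^kB_a^*A_aB_a\bigg)\det\bigg(\sum_{a=1}^kL_aA_a^{-1}L_a^*\bigg).
\end{equation}
For example, if $L_1,\dots,L_k$ are $n\times n$ matrices with
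\begin{equation}\label{e:geometric}
\sum_{a=1}^k(L_a^*L_a)^{1/2}=\sum_{a=1}^k(L_aL_a^*)^{1/2}=\id,
\end{equation}
then $\vol(L_1K+\cdots+L_kK)\ge\vol(K)$ for every compact $K\subset\R^n$. The matrices need not commute, and all of them may be singular.

We have three reasons for studying such comparisons. The first is to understand how far gaussian saturation extends. The existing theorems normalize each function by a Lebesgue norm of its own. In \eqref{e:model} there are no exponents, and the Lagrange multipliers which replace them are matrices. The second is that the same function, set or law often occurs several times in a problem, and the usual doubling argument does not respect such a repetition. The third is a question of Bez and Nakamura \cite{BN}. They obtained a regularized forward-reverse inequality as a limit of inverse inequalities, and asked whether heat flow can reach it directly. Our argument does so, by running the flows backwards along coupled paths.

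We first recall the background needed to place the results of Section~\ref{s:main}.

\subsection{The forward, reverse and inverse inequalities}
Given exponents $c_a>0$, consider
\[
\int_{\R^n}\prod_af_a(B_ax)\,dx\le C\prod_a\|f_a\|_{1/c_a}
\qquad\text{and}\qquad
C'\prod_a\|f_a\|_{1/c_a}\le\int_{\R^n}h,
\]
the latter under the hypothesis \eqref{e:modelhyp}. The first goes back to Brascamp and Lieb \cite{BL}, and Lieb \cite{Lieb} proved that gaussians determine $C$. Barthe \cite{Barthe} proved the same for $C'$. Heat-flow proofs of the first inequality are due to Carlen--Lieb--Loss \cite{CLL} and Bennett--Carbery--Christ--Tao \cite{BCCT}, who also found the criterion for finiteness. Barthe and Wolff \cite{BW} established saturation for the inverse inequality, in which exponents of both signs occur.

Chaining the two inequalities above gives \eqref{e:model} with some constant, but in general not the best one. If every $B_a$ is the identity, this route gives $(\sum_a|\det L_a|^{1/n})^n$. Under \eqref{e:geometric} that number is smaller than $1$ unless every $L_a$ is a multiple of an orthogonal matrix, and it may vanish.

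\subsection{Forward-reverse inequalities and entropy}
Liu, Courtade, Cuff and Verd\'u \cite{LCCV} unified the forward and reverse inequalities. In entropic form, their theorem says that gaussians determine the best constant in
\begin{equation}\label{e:FRent}
\sum_id_i\hh(X_i)\le\sup_{Z}\sum_jc_j\hh(T_jZ)+\log C,
\end{equation}
where $\hh$ is the differential entropy and $Z$ ranges over the couplings of the $X_i$. Anantharam, Jog and Nair \cite{AJN} treated the independent coupling, and Aras and Courtade \cite{AC} treated couplings with constrained correlations. Bez and Nakamura \cite{BN} allowed gaussian kernels and regularized inputs. Milman, Nakamura and Tsuji \cite{MNT} allowed more general kernels for centred log-concave inputs.

The closest work to ours in method is that of Courtade and Liu \cite{CL}. Building on Borell \cite{Borell} and Lehec \cite{LehecBL}, they proved the geometric case of the forward-reverse inequality with correlated Brownian motions. Zhang \cite{Zhang} gave a semigroup proof of that case, and showed that heat flow preserves the pointwise hypothesis only for essentially geometric data.

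\subsection{Repeated inputs}
In all of this work each $X_i$ occurs once in the coupling. Gaussian saturation is sensitive to repetition: Hu \cite{Hu} showed that it can fail in the forward inequality when one function is used several times. Correspondingly, the capacity of a quiver representation has been identified with the constant of \cite{AJN} when the quiver has no multiple arrows \cite{CD}, while the operator capacity of Gurvits \cite{Gurvits,GGOW} belongs to a quiver with two vertices and many arrows. Repetition also occurs for sums of linear images of one set, where sharp volume bounds were proved for $K+TK$ by Krachun and Petrov \cite{KP} and for commuting maps by Conlon and Lim \cite{ConlonLim}.

Our results say that arbitrary repetition is harmless on the smaller side of \eqref{e:FRent}. They have two limitations. We need a sign condition on the gaussian kernel, so inequalities of Blaschke--Santal\'o or Mahler type are not covered. Also, our constant for sets is sharp among dimension-free constants, but we do not determine the best constant for sets in each fixed dimension.

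\section{Main results}\label{s:main}

For a self-adjoint map $A$ on a euclidean space we write $\gamma_A(x)=e^{-\pi\langle x,Ax\rangle}$, and $g_A=(\det A)^{1/2}\gamma_A$ if $A>0$. All functions are non-negative, finite and Borel measurable.

\subsection{Comparison inequalities}
A \emph{datum} $\mathfrak D$ consists of the following.
\begin{itemize}
\item Euclidean spaces $E_1,\dots,E_I$ and exponents $d_1,\dots,d_I>0$.
\item A finite set $\cA=\cA_1\sqcup\dots\sqcup\cA_I$ and, for $a\in\cA_i$, a linear surjection $B_a:E_i\to F_a$, with $\bigcap_{a\in\cA_i}\ker B_a=\{0\}$ for each $i$.
\item A euclidean space $F_0$, possibly trivial. We put $F'=\bigoplus_{a\in\cA}F_a$ and $F=F_0\oplus F'$.
\item Linear maps $T_j:F\to E(j)$ and exponents $c_j>0$, for $j=1,\dots,J$.
\item A self-adjoint $\cQ$ on $F$ whose quadratic form is non-negative on $F'$ and negative definite on $F_0$.
\end{itemize}
Functions $f_a$ on $F_a$ and $h_j$ on $E(j)$ are \emph{admissible} if
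\begin{equation}\label{e:hyp}
\prod_{a\in\cA}f_a(x_a)\le e^{-\pi\langle x,\cQ x\rangle}\prod_{j=1}^Jh_j(T_jx)^{c_j}\qquad\text{for all }x\in F.
\end{equation}
The inequality of interest is
\begin{equation}\label{e:main}
\prod_{i=1}^I\bigg(\int_{E_i}\Phi_i\bigg)^{d_i}\le C\prod_{j=1}^J\bigg(\int_{E(j)}h_j\bigg)^{c_j},
\qquad\Phi_i:=\prod_{a\in\cA_i}(f_a\circ B_a)^{1/d_i}.
\end{equation}
Each integral on the left is a forward Brascamp--Lieb form. If every $\cA_i$ is a singleton, then \eqref{e:main} is the forward-reverse inequality.

For $f_a=\gamma_{A_a}$ and $h_j=\gamma_{C_j}$ we write
\[
A=0\oplus\bigoplus_aA_a,\qquad R=\sum_jc_jT_j^*C_jT_j,\qquad M_i=\frac1{d_i}\sum_{a\in\cA_i}B_a^*A_aB_a.
\]
Then $\Phi_i=\gamma_{M_i}$, and \eqref{e:hyp} reads $A\ge\cQ+R$. If all $M_i$ and $C_j$ are positive definite, equality holds in \eqref{e:main} with $C=e^{v}$, where
\[
v=v(\mathbf A,\mathbf C):=\frac12\sum_jc_j\log\det C_j-\frac12\sum_id_i\log\det M_i.
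\]
Accordingly we set
\[
\Cg(\mathfrak D):=\sup\{e^{v}:A\ge\cQ+R,\ M_i>0,\ C_j>0\}.
\]

\begin{theorem}\label{t:main}
For any datum in which the $T_j$ are surjective, the best constant in \eqref{e:main} over all admissible inputs is $\Cg(\mathfrak D)$.
\end{theorem}

\subsection{Regularized comparison inequalities}
For $G>0$ let $\cS(G)$ be the class of positive integrable $f$ such that $\log f+\pi\langle x,Gx\rangle$ is convex. It contains the functions of type $G$, that is, the convolutions of $g_G$ with non-zero finite measures \cite[Lemma 8.6]{BCCT}.

Let $\mathbf G$ be a family of positive definite maps $G_i$ on $E_i$ and $G(j)$ on $E(j)$. We call $(\mathfrak D,\mathbf G)$ \emph{non-degenerate} if there are $A_a$ with $A>\cQ$ and $M_i<G_i$ for every $i$.

\begin{theorem}\label{t:reg}
Let $(\mathfrak D,\mathbf G)$ be non-degenerate. The best constant in \eqref{e:main} over admissible inputs with $\Phi_i\in\cS(G_i)$ and $h_j\in\cS(G(j))$ is
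\[
\Cg(\mathfrak D,\mathbf G):=\sup\{e^{v}:A\ge\cQ+R,\ 0<M_i\le G_i,\ 0<C_j\le G(j)\}.
\]
\end{theorem}

If every $\cA_i$ is a singleton and $B_a=\id$, this gives \cite[Theorem 2.2]{BN}. That theorem is shown in \cite{BN} to be equivalent to the regularized inverse inequality, and hence to imply the theorems of Lieb and Barthe--Wolff.

\subsection{Entropy inequalities with repeated marginals}
We write $\hh(X)=\hh(\mu)=-\int p\log p$ if $X$ has law $\mu$ with density $p$, and $\hh(X)=-\infty$ if there is no density. Let $\mu_i$ be probability measures on $E_i$ with finite second moments and finite entropy, and let $\cI$ be any family of subsets of $\cA$.

An \emph{$\cI$-coupling} of $\boldsymbol\mu=(\mu_i)$ is a square integrable random vector $Z$ in $F$ with two properties. First, $Z_a$ has law $(B_a)_\#\mu_i$ whenever $a\in\cA_i$. Second, the vectors $(Z_a)_{a\in S}$ are independent whenever $S\in\cI$. Put
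\[
\Theta(\boldsymbol\mu):=\sup_Z\bigg\{\sum_jc_j\hh(T_jZ)+\pi\EE\langle Z,\cQ Z\rangle\bigg\},
\]
the supremum being over all $\cI$-couplings.

Let $\mathcal Z$ be the space of self-adjoint $\Xi$ on $F$ whose only non-zero blocks are blocks $\Xi_{ab}$ with $a\ne b$ in a common member of $\cI$. Define
\[
\Cg(\mathfrak D,\cI):=\sup\{e^{v}:A+\Xi\ge\cQ+R\text{ for some }\Xi\in\mathcal Z,\ M_i>0,\ C_j>0\}.
\]
In particular $\Cg(\mathfrak D,\emptyset)=\Cg(\mathfrak D)$.

\begin{theorem}\label{t:ent}
For any datum in which the $T_j$ are surjective,
\begin{equation}\label{e:ent}
\sup_{\boldsymbol\mu}\bigg\{\sum_id_i\hh(\mu_i)-\Theta(\boldsymbol\mu)\bigg\}=\log\Cg(\mathfrak D,\cI),
\end{equation}
and the supremum is unchanged if the $\mu_i$ are restricted to centred gaussians. Moreover, for every $N\ge1$,
\begin{equation}\label{e:tensor}
\Cg(\mathfrak D\otimes\R^N,\cI)=\Cg(\mathfrak D,\cI)^N,
\end{equation}
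where $\mathfrak D\otimes\R^N$ is obtained by tensoring every space with $\R^N$ and every map with $\id_{\R^N}$.
\end{theorem}

\begin{remark}
The doubling proofs in \cite{LCCV,AJN} begin with a tensorization step. For a pair $(X',X'')$, one couples the copies of $X'$ and then the conditional laws of $X''$. With repeated marginals these conditional laws differ from copy to copy, so the second coupling problem is no longer of the original type. Here \eqref{e:tensor} comes out of the proof instead of going into it.
\end{remark}

\begin{organization}
Section~\ref{s:prelim} recalls the stochastic formula for entropy and illustrates the argument in the geometric case. The central step is the coupling constructed in Section~\ref{s:coupling}. We prove the three theorems in Section~\ref{s:proof} and give applications in Section~\ref{s:apps}.
\end{organization}

\section{Preliminaries}\label{s:prelim}

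\subsection{Entropy along the reversed heat flow}
For $P\ge0$, a \emph{$P$-gaussian} is a centred gaussian vector with covariance $P/(2\pi)$. A \emph{$P$-Brownian motion} is one whose value at time $1$ is a $P$-gaussian. Thus an $M^{-1}$-gaussian has density $g_M$. A \emph{drift} is a progressively measurable process $u$ with $\EE\int_0^1|u_t|^2\,dt<\infty$.

\begin{lemma}[F\"ollmer \cite{Follmer}, Lehec \cite{Lehec}]\label{l:follmer}
Let $M>0$, and let $W$ be an $M^{-1}$-Brownian motion with respect to some filtration.

(1) For every drift $u$, the vector $Y=W_1+\int_0^1u_t\,dt$ satisfies
\begin{equation}\label{e:follmer}
\hh(Y)\ge\pi\EE\bigg[\langle Y,MY\rangle-\int_0^1\langle u_t,Mu_t\rangle\,dt\bigg]-\frac12\log\det M.
\end{equation}

(2) Let $\mu$ have finite entropy and finite exponential moments of all orders. There is a drift $u$, given by a non-anticipating functional of $W$ which depends only on $\mu$ and $M$, such that $Y$ has law $\mu$ and equality holds in \eqref{e:follmer}. It satisfies $\EE u_t=\EE Y$ for almost every $t$.
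\end{lemma}

\begin{proof}
The relative entropy of $Y$ with respect to $g_M$ is $-\hh(Y)+\pi\EE\langle Y,MY\rangle-\frac12\log\det M$. Part (1) says that this is at most $\pi\EE\int_0^1\langle u_t,Mu_t\rangle\,dt$, which is the energy bound of \cite[Section 2]{Lehec} after a linear change of variables.

The same reference shows that equality holds for F\"ollmer's process. This is Brownian motion reweighted by $\rho(W_1)$, where $\rho=d\mu/dg_M$, and it is a weak solution of
\[
dY_t=dW_t+b(t,Y_t)\,dt,\qquad Y_0=0,\qquad b(t,\cdot)=\frac1{2\pi}M^{-1}\nabla\log\big(\rho*g_{M/(1-t)}\big).
\]
The moment assumption makes $b$ locally Lipschitz in space, locally uniformly for $t\in[0,1)$. Hence the solution is pathwise unique and is a functional of $W$. Given $Y_1$, the process is a Brownian bridge, so $\EE Y_t=t\,\EE Y_1$. Differentiating gives the last assertion.
\end{proof}

We shall also use the fact that entropy is upper semicontinuous along weakly convergent sequences with bounded second moments; see \cite[Lemma A2]{LCCV}.

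\subsection{Geometric data}\label{ss:geo}
The idea is most visible under \eqref{e:geometric}. Write $L_a=O_aA_a$ with $O_a$ orthogonal and $A_a=(L_a^*L_a)^{1/2}$. Then $\sum_aA_a=\sum_aO_aA_aO_a^*=\id$. By the Cauchy--Schwarz inequality, the quadratic form
\[
\Delta(x)=\sum_a\langle x_a,A_ax_a\rangle-\bigg|\sum_aL_ax_a\bigg|^2
\]
is non-negative. It vanishes when $x_a=O_a^*w$ for a common $w$.

Let $W$ be an $\id$-Brownian motion. Apply Lemma~\ref{l:follmer}(2) to one law $\mu$ and to each of the Brownian motions $O_a^*W$. This gives vectors $X^a$ and drifts $u^a$, and all the pairs $(X^a,u^a)$ have the law of a single pair $(X,u)$. Now
\[
Y:=\sum_aL_aX^a=W_1+\int_0^1\sum_aL_au^a_t\,dt,
\]
and $\Delta((X^a)_a)\le\int_0^1\Delta((u^a_t)_a)\,dt$ by convexity. Hence \eqref{e:follmer} yields
\begin{equation}\label{e:geoent}
\hh(Y)\ge\sum_a\pi\EE\bigg[\langle X,A_aX\rangle-\int_0^1\langle u_t,A_au_t\rangle\,dt\bigg]=\hh(X).
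\end{equation}

The individual summands in \eqref{e:geoent} are not entropies. They are pairings of $A_a$ with the matrix $\pi\EE[XX^*-\int_0^1u_tu_t^*\,dt]$, whose trace is $\hh(X)$. Matrix-valued entropies of this kind were studied, for other purposes, by Shenfeld \cite{Shenfeld}. Because every copy produces the same matrix, only the sum of the $A_a$ has to be scalar.

\subsection{Two consequences of log-convexity}
\begin{lemma}\label{l:convex}
Let $f\in\cS(G)$. Then $f$ is bounded and $|\log f(x)|\lesssim1+|x|^2$. If $N$ is a $P$-gaussian, then
\begin{equation}\label{e:convex}
\log f(x)\le\EE\log f(x+N)+\tfrac12\tr(GP)\qquad\text{for all }x.
\end{equation}
\end{lemma}

\begin{proof}
Apply Jensen's inequality to the convex function $\log f+\pi\langle\cdot,G\cdot\rangle$. Averaging over a unit ball gives $\log f(x)\le\log\int f+O(1)$, and an affine minorant gives the lower bound on $\log f$. Averaging against the law of $x+N$ gives \eqref{e:convex}.
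\end{proof}

\section{Coupling reversed heat flows}\label{s:coupling}

For general data, the role of \eqref{e:geometric} is played by the first-order conditions for the gaussian problem.

\begin{definition}\label{d:critical}
Let $M_i>0$, $C_j>0$ and $\Xi\in\mathcal Z$, and let $\Lambda_i\ge0$ on $E_i$ and $\Gamma_j\ge0$ on $E(j)$. We say that $(\mathbf A,\Xi,\mathbf C)$ is \emph{critical with noise} $(\boldsymbol\Lambda,\boldsymbol\Gamma)$ if there is $K\ge0$ on $F$ such that
\begin{align}
&\Delta:=A+\Xi-\cQ-R\ge0\quad\text{and}\quad\tr(\Delta K)=0,\label{e:c1}\\
&K_{aa}=B_a(M_i^{-1}+\Lambda_i)B_a^*\quad\text{for }a\in\cA_i,\label{e:c2}\\
&T_jKT_j^*+\Gamma_j=C_j^{-1}\quad\text{for every }j,\label{e:c3}\\
&K_{ab}=0\quad\text{whenever $a\ne b$ lie in a common member of }\cI.\label{e:c4}
\end{align}
\end{definition}

\begin{theorem}\label{t:coupling}
Suppose $(\mathbf A,\Xi,\mathbf C)$ is critical with noise $(\boldsymbol\Lambda,\boldsymbol\Gamma)$. Let the $\mu_i$ have finite entropy and finite exponential moments of all orders, and let $\widetilde\mu_i$ be the convolution of $\mu_i$ with the law of a $\Lambda_i$-gaussian. Then there is an $\cI$-coupling $Z$ of $(\widetilde\mu_i)$ such that, for $\Gamma_j$-gaussians $N_j$ independent of $Z$,
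\begin{multline}\label{e:coupling}
\sum_jc_j\hh(T_jZ+N_j)+\pi\EE\langle Z,\cQ Z\rangle\\
\ge\sum_id_i\hh(\mu_i)-v(\mathbf A,\mathbf C)+\frac12\sum_id_i\tr(M_i\Lambda_i)+\frac12\sum_jc_j\tr(C_j\Gamma_j).
\end{multline}
\end{theorem}

\begin{proof}
\emph{Step 1: the driving noise.} Let $\mathbf W$ be a $K$-Brownian motion in $F$. For $a\in\cA_i$ we claim that there are an $M_i^{-1}$-Brownian motion $W^a$ and a $\Lambda_i$-Brownian motion $V^a$ in $E_i$, independent of each other, with
\begin{equation}\label{e:lift}
B_a(W^a+V^a)=\mathbf W_a.
\end{equation}
To see this, let $\xi$ be an $(M_i^{-1}\oplus\Lambda_i)$-gaussian in $E_i\oplus E_i$, and let $D_a(w,w')=B_a(w+w')$. By \eqref{e:c2}, $D_a\xi$ is a $K_{aa}$-gaussian, and $K_{aa}>0$. Linear regression gives $\xi=H_aD_a\xi+\eta$, where $D_aH_a=\id$, $D_a\eta=0$, and $\eta$ is independent of $D_a\xi$. Take a Brownian motion $\eta^a$ with the covariance of $\eta$, and put
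\[
(W^a,V^a)=H_a\mathbf W_a+\eta^a.
\]
Also take a $\Gamma_j$-Brownian motion $V^{(j)}$ for each $j$. We choose $\mathbf W$, the $\eta^a$ and the $V^{(j)}$ to be independent, and work with the filtration they generate together. By \eqref{e:c4}, the pairs $(W^a,V^a)_{a\in S}$ are independent for each $S\in\cI$.

\emph{Step 2: the coupling.} For $a\in\cA_i$, apply Lemma~\ref{l:follmer}(2) to $\mu_i$, $M_i$ and $W^a$. This gives $X^a=W^a_1+\int_0^1u^a_t\,dt$ with law $\mu_i$. The law of $(X^a,u^a)$ depends only on $i$, and we let $(X_i,u_i)$ denote a pair with this law.

Let $w_t\in F'$ have components $B_au^a_t$, and set
\[
U=\int_0^1w_t\,dt,\qquad Z=\mathbf W_1+U.
\]
By \eqref{e:lift}, $Z_a=B_a(X^a+V^a_1)$. Thus $Z$ is an $\cI$-coupling of $(\widetilde\mu_i)$, and it is independent of $N_j:=V^{(j)}_1$.

\emph{Step 3: the outputs.} By \eqref{e:c3}, $T_j\mathbf W+V^{(j)}$ is a $C_j^{-1}$-Brownian motion. Adding the drift $T_jw$ to it produces $T_jZ+N_j$ at time $1$. We apply Lemma~\ref{l:follmer}(1), use $\pi\EE\langle N_j,C_jN_j\rangle=\frac12\tr(C_j\Gamma_j)$, and sum over $j$. The left-hand side of \eqref{e:coupling} is then at least
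\begin{equation}\label{e:step3}
\pi\EE\bigg[\langle Z,(\cQ+R)Z\rangle-\int_0^1\langle w_t,Rw_t\rangle\,dt\bigg]+\frac12\sum_jc_j\big(\tr(C_j\Gamma_j)-\log\det C_j\big).
\end{equation}
By \eqref{e:c1} we have $\Delta\mathbf W_1=0$ almost surely, and hence
\[
\langle Z,\Delta Z\rangle=\langle U,\Delta U\rangle\le\int_0^1\langle w_t,\Delta w_t\rangle\,dt.
\]
Also $\langle w_t,\cQ w_t\rangle\ge0$, since $w_t\in F'$. Therefore the expression in square brackets in \eqref{e:step3} is at least
\begin{equation}\label{e:bracket}
\langle Z,(A+\Xi)Z\rangle-\int_0^1\langle w_t,(A+\Xi)w_t\rangle\,dt.
\end{equation}

\emph{Step 4: the inputs.} If $\Xi_{ab}\ne0$, then $(Z_a,u^a)$ and $(Z_b,u^b)$ are independent. Since $\EE B_au^a_t=\EE Z_a$ for almost every $t$, and likewise for $b$, the terms involving $\Xi$ cancel in the expectation of \eqref{e:bracket}.

For the remaining terms, recall that $\sum_{a\in\cA_i}B_a^*A_aB_a=d_iM_i$, and that all $a\in\cA_i$ give the same law. Thus $\pi$ times the expectation of \eqref{e:bracket} equals
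\[
\sum_id_i\bigg(\pi\EE\bigg[\langle X_i,M_iX_i\rangle-\int_0^1\langle u_{i,t},M_iu_{i,t}\rangle\,dt\bigg]+\frac12\tr(M_i\Lambda_i)\bigg).
\]
By the equality case of \eqref{e:follmer}, this is
\[
\sum_id_i\Big(\hh(\mu_i)+\frac12\log\det M_i+\frac12\tr(M_i\Lambda_i)\Big).
\]
Inserting it in \eqref{e:step3} gives \eqref{e:coupling}.
\end{proof}

\section{Proofs of Theorems \ref{t:main}, \ref{t:reg} and \ref{t:ent}}\label{s:proof}

As in \cite{BCCT,BN}, we first treat perturbed problems which have gaussian extremizers, and then remove the perturbation.

\subsection{Gaussian extremizable data}
\begin{lemma}\label{l:critical}
Suppose that the quadratic form of $\cQ$ is positive definite on $F'$.

(1) Let $\cI=\emptyset$ and let $(\mathfrak D,\mathbf G)$ be non-degenerate. Then $\Cg(\mathfrak D,\mathbf G)$ is attained at some $(\mathbf A,\mathbf C)$, and $(\mathbf A,0,\mathbf C)$ is critical with a noise satisfying
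\begin{equation}\label{e:slack}
\tr\big((G_i-M_i)\Lambda_i\big)=0,\qquad\tr\big((G(j)-C_j)\Gamma_j\big)=0.
\end{equation}

(2) Let $\cI$ be arbitrary, let the $T_j$ be surjective, and let $\delta>0$. Then there is a triple which is critical with noise $\Lambda_i=\delta\,\id$, $\Gamma_j=0$.
\end{lemma}

\begin{proof}
Put $\delta=0$ in case (1). We maximize
\[
\Psi:=2v(\mathbf A,\mathbf C)-\delta\sum_id_i\tr M_i
\]
over triples with $\Xi\in\mathcal Z$, $C_j>0$ and $A+\Xi\ge\cQ+R$. In case (1) we also impose $M_i\le G_i$ and $C_j\le G(j)$.

There is a triple satisfying all the constraints strictly. Take $\Xi=0$ and $C_j$ small. In case (1) take the $A_a$ from the definition of non-degeneracy. In case (2) take the $A_a$ large, and use that $\cQ$ is negative definite on $F_0$.

Next we show that the maximum is attained. The diagonal blocks of the main constraint bound each $A_a$ below by a fixed positive multiple of the identity. The same then holds for each $M_i$. Since the $B_a$ are surjective, $\tr A$ is comparable to $\sum_i\tr M_i$. So in case (1) the feasible set is bounded. In case (2), taking traces gives $\tr R\le\tr A-\tr\cQ$. Since the $T_j$ are surjective, $\|C_j\|\lesssim1+\tr A$, and so $\Psi\to-\infty$ as $\tr A\to\infty$. A bound on $\tr A$ also bounds $\Xi$, because $A+\Xi-\cQ$ is non-negative with bounded trace. Finally, on bounded feasible sets, $\Psi\to-\infty$ as some $C_j$ degenerates. Hence a maximizer exists.

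The feasible set is convex, so the maximizer also maximizes the linearization of $\Psi$ at that point. The constraints $C_j>0$ are inactive. The others are linear matrix inequalities which can be satisfied strictly. Semidefinite duality therefore gives $K\ge0$, $\Lambda_i'\ge0$ and $\Gamma_j\ge0$ such that
\[
\Psi+\tr\big(K(A+\Xi-\cQ-R)\big)+\sum_id_i\tr\big(\Lambda_i'(G_i-M_i)\big)+\sum_jc_j\tr\big(\Gamma_j(G(j)-C_j)\big)
\]
is stationary at the maximizer and each added term vanishes there. In case (2) the last two sums are absent, and $\Lambda_i'=0$, $\Gamma_j=0$.

Put $\Lambda_i=\Lambda_i'+\delta\,\id$. Stationarity in $A_a$, $C_j$ and $\Xi$ gives \eqref{e:c2}, \eqref{e:c3} and \eqref{e:c4} respectively. The vanishing of the added terms gives \eqref{e:c1} and \eqref{e:slack}.
\end{proof}

For $\varepsilon>0$, let $\mathfrak D_\varepsilon$ be the datum obtained by replacing $\cQ$ with $\cQ_\varepsilon=\cQ+\varepsilon P'$, where $P'$ is the orthogonal projection onto $F'$. Lemma~\ref{l:critical} applies to $\mathfrak D_\varepsilon$.

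\subsection{Proof of Theorem \ref{t:reg}}
Gaussian inputs show that the best constant is at least $\Cg(\mathfrak D,\mathbf G)$. For the converse, suppose first that $\cQ$ is positive definite on $F'$ and that the $\Phi_i$ have gaussian decay.

Lemma~\ref{l:convex} shows that $\log\Phi_i$ and $\log h_j$ grow at most quadratically. The same is true of each $\log f_a$. Indeed, the $f_a$ are positive. Evaluating \eqref{e:hyp} with all other variables equal to zero bounds $\log f_a$ from above, and the definition of $\Phi_i$ then bounds it from below. So all the expectations below are finite.

Take the critical triple from Lemma~\ref{l:critical}(1), and apply Theorem~\ref{t:coupling} with $\mu_i=\Phi_i/\int\Phi_i$. Evaluating \eqref{e:hyp} at $Z$ gives
\begin{equation}\label{e:evaluate}
\sum_a\EE\log f_a(Z_a)\le-\pi\EE\langle Z,\cQ Z\rangle+\sum_jc_j\EE\log h_j(T_jZ).
\end{equation}
Since $Z_a$ has law $(B_a)_\#\widetilde\mu_i$ for every $a\in\cA_i$, the left-hand side equals $\sum_id_i\int\log\Phi_i\,d\widetilde\mu_i$. By \eqref{e:convex},
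\[
\int\log\Phi_i\,d\widetilde\mu_i\ge\int\log\Phi_i\,d\mu_i-\frac12\tr(G_i\Lambda_i)
=\log\int\Phi_i-\hh(\mu_i)-\frac12\tr(G_i\Lambda_i).
\]
By \eqref{e:convex} and Jensen's inequality,
\[
\EE\log h_j(T_jZ)\le\log\int h_j-\hh(T_jZ+N_j)+\frac12\tr(G(j)\Gamma_j).
\]
Insert these bounds in \eqref{e:evaluate} and use \eqref{e:coupling}. The trace terms cancel by \eqref{e:slack}, leaving
\[
\sum_id_i\log\int\Phi_i-\sum_jc_j\log\int h_j\le v(\mathbf A,\mathbf C)=\log\Cg(\mathfrak D,\mathbf G).
\]

In the general case, replace $f_a$ by $f_a\gamma_{\varepsilon\id}$. The new inputs are admissible for $\mathfrak D_\varepsilon$. The function $\Phi_i$ is replaced by $\Phi_i\gamma_{\varepsilon S_i}$, where $S_i=d_i^{-1}\sum_{a\in\cA_i}B_a^*B_a>0$. This has gaussian decay and belongs to $\cS(G_i+\varepsilon S_i)$. Let $\mathbf G_\varepsilon$ be obtained from $\mathbf G$ by replacing $G_i$ with $G_i+\varepsilon S_i$. Then $(\mathfrak D_\varepsilon,\mathbf G_\varepsilon)$ is non-degenerate. By the case already treated and monotone convergence, it suffices to check that
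\begin{equation}\label{e:compare}
\Cg(\mathfrak D_\varepsilon,\mathbf G_\varepsilon)\le\Cg(\mathfrak D,\mathbf G).
\end{equation}

A competitor on the left has the form $((A_a+\varepsilon\,\id)_a,\mathbf C)$, where $(\mathbf A,\mathbf C)$ satisfies the original constraints except that $M_i\ge0$ may be singular. Move $(\mathbf A,\mathbf C)$ a small distance towards a strictly feasible point. The result is a competitor on the right. Its matrices $M_i$ are bounded above by the $M_i+\varepsilon S_i$ of the given competitor, and its $C_j$ are arbitrarily close to the given ones. This proves \eqref{e:compare}. \qed

\subsection{Proof of Theorem \ref{t:ent}}
We begin with the lower bound. Let $(\mathbf A,\Xi,\mathbf C)$ be a competitor for $\Cg(\mathfrak D,\cI)$, and let $\mu_i$ have density $g_{M_i}$. For any $\cI$-coupling $Z$ we have $\EE\langle Z,\Xi Z\rangle=0$ and $\hh(T_jZ)\le-\EE\log g_{C_j}(T_jZ)$. Hence
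\begin{align*}
\sum_jc_j\hh(T_jZ)+\pi\EE\langle Z,\cQ Z\rangle&\le\pi\EE\langle Z,AZ\rangle-\frac12\sum_jc_j\log\det C_j\\
&=\frac12\sum_id_i\dim E_i-\frac12\sum_jc_j\log\det C_j\\
&=\sum_id_i\hh(\mu_i)-v(\mathbf A,\mathbf C).
\end{align*}
So the supremum in \eqref{e:ent} over centred gaussians is at least $\log\Cg(\mathfrak D,\cI)$.

For the upper bound we may assume that $\Cg(\mathfrak D,\cI)<\infty$. Fix $\boldsymbol\mu$, and let $\mu_i^{(m)}$ be $\mu_i$ conditioned on the ball of radius $m$. As $m\to\infty$ these measures converge to $\mu_i$ weakly, and their entropies and second moments converge too.

Apply Lemma~\ref{l:critical}(2) to $\mathfrak D_{1/m}$ with $\delta=1/m$. Since $\cQ_{1/m}\ge\cQ$, the resulting triple is a competitor for $\Cg(\mathfrak D,\cI)$. Theorem~\ref{t:coupling} gives an $\cI$-coupling $Z^m$ of the measures $\mu^{(m)}_i*g_{m\,\id}$ with
\begin{equation}\label{e:approx}
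\sum_jc_j\hh(T_jZ^m)+\pi\EE\langle Z^m,\cQ_{1/m}Z^m\rangle\ge\sum_id_i\hh(\mu_i^{(m)})-\log\Cg(\mathfrak D,\cI).
\end{equation}

The marginals $Z^m_a$ converge weakly and their second moments converge. Hence the variables $|P'Z^m|^2$ are uniformly integrable. Entropy grows at most logarithmically with the second moment, and $\cQ$ is negative definite on $F_0$. So \eqref{e:approx} shows that the $F_0$-components of $Z^m$ are bounded in $L^2$.

Pass to a subsequence converging in law to some $Z$. Independence is preserved in the limit, so $Z$ is an $\cI$-coupling of $\boldsymbol\mu$. In the quadratic term of \eqref{e:approx}, the contributions involving $F'$ converge by uniform integrability. The contribution of $F_0$ alone is upper semicontinuous by Fatou's lemma. The entropies are also upper semicontinuous. We conclude that
\begin{equation}\label{e:limit}
\sum_jc_j\hh(T_jZ)+\pi\EE\langle Z,\cQ Z\rangle\ge\sum_id_i\hh(\mu_i)-\log\Cg(\mathfrak D,\cI),
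\end{equation}
which proves \eqref{e:ent}.

Finally, tensoring a competitor with $\id_{\R^N}$ multiplies $v$ by $N$. This gives the inequality $\ge$ in \eqref{e:tensor}. The same operation preserves \eqref{e:c1}--\eqref{e:c4}. We may therefore repeat the proof of \eqref{e:limit} for $\mathfrak D\otimes\R^N$ using the tensored triples, and obtain it with $N\log\Cg(\mathfrak D,\cI)$ on the right. Together with \eqref{e:ent} for $\mathfrak D\otimes\R^N$, this gives the opposite inequality. \qed

\subsection{Proof of Theorem \ref{t:main}}
Only the upper bound needs proof. We may assume that $\Cg(\mathfrak D)$ and the $\int h_j$ are finite, and that the $\int\Phi_i$ are positive. For large $m$ let
\[
\Omega_i=\{x\in E_i:|x|\le m\text{ and }m^{-1}\le f_a(B_ax)\le m\text{ for all }a\in\cA_i\},
\]
and let $\mu_i$ be the normalized restriction of $\Phi_i$ to $\Omega_i$. Take $Z$ satisfying \eqref{e:limit} with $\cI=\emptyset$. Then
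\[
\sum_{a\in\cA_i}\EE\log f_a(Z_a)=d_i\log\int_{\Omega_i}\Phi_i-d_i\hh(\mu_i).
\]
By \eqref{e:limit} each $\hh(T_jZ)$ is finite. Comparing $h_j$ with the density of $T_jZ$ shows that $\log h_j(T_jZ)$ has integrable positive part, and that
\[
\EE\log h_j(T_jZ)\le\log\int h_j-\hh(T_jZ).
\]
Now \eqref{e:evaluate} and \eqref{e:limit} give \eqref{e:main} with $C=\Cg(\mathfrak D)$ and with $\Omega_i$ in place of $E_i$. Let $m\to\infty$. \qed

\section{Further applications and remarks}\label{s:apps}

Throughout this section $F_0=\{0\}$ and $\cQ=0$.

\subsection{Forward forms against reverse forms}
\begin{corollary}\label{c:model}
Suppose that the $B_a$ are surjective with trivial common kernel, and that the ranges of the $L_a$ span $\R^n$. Then the best constant in \eqref{e:model} is given by \eqref{e:beta}.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:main} with $I=J=1$, $d_1=c_1=1$ and $Tx=\sum_aL_ax_a$. By continuity, the supremum defining $\Cg$ may be restricted to $A_a>0$. The constraint $A\ge T^*CT$ is then equivalent to $C^{-1}\ge TA^{-1}T^*=\sum_aL_aA_a^{-1}L_a^*$, and equality is optimal.
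\end{proof}

Replacing $A_a$ by $A_a^{-1}$ in \eqref{e:beta} shows that the constant is unchanged when $(B_a,L_a)$ is replaced by $(L_a^*,B_a^*)$. This symmetry is the counterpart of Barthe's duality between the forward and reverse constants.

\subsection{Sums of linear images of one set}
For $n\times n$ matrices $\mathbf L=(L_a)_{a=1}^k$ whose ranges span $\R^n$, let $\beta(\mathbf L)$ be given by \eqref{e:beta} with $B_a=\id$. We let $L_a$ act diagonally on $(\R^n)^N$.

\begin{corollary}\label{c:sets}
For every $N\ge1$ and every compact $K\subset(\R^n)^N$,
\begin{equation}\label{e:sets}
\vol(L_1K+\cdots+L_kK)\ge\beta(\mathbf L)^N\vol(K).
\end{equation}
No larger number than $\beta(\mathbf L)$ has this property for all $N$, even for convex $K$. Under \eqref{e:geometric} we have $\beta(\mathbf L)=1$.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{c:model} and \eqref{e:tensor} to indicator functions. This gives \eqref{e:sets}.

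For sharpness, fix $A_a>0$ and $\eta\in(0,1)$. Put $M=\sum_aA_a$ and $C^{-1}=\sum_aL_aA_a^{-1}L_a^*$, and consider the convex body
\[
K=\bigg\{(x_r)_{r=1}^N:\frac{2\pi}N\sum_rx_rx_r^*\le(1+\eta)M^{-1}\bigg\}.
\]
By the law of large numbers, for large $N$ the measure $g_M^{\otimes N}$ gives mass at least $\frac12$ to the part of $K$ where $\pi\sum_r\langle x_r,Mx_r\rangle\ge(1-\eta)nN/2$. Hence
\[
\vol(K)\ge\tfrac12(\det M)^{-N/2}e^{(1-\eta)nN/2}.
\]
If $y=\sum_aL_ax^a$ with each $x^a\in K$, then
\[
\pi\sum_r\langle y_r,Cy_r\rangle\le\pi\sum_{a,r}\langle x^a_r,A_ax^a_r\rangle\le(1+\eta)nN/2.
\]
So the sumset has volume at most $(\det C)^{-N/2}e^{(1+\eta)nN/2}$. Take $N$-th roots, let $N\to\infty$ and $\eta\to0$, and optimize over the $A_a$.

Under \eqref{e:geometric}, inequality \eqref{e:geoent} for gaussian $\mu$ and Theorem~\ref{t:ent} give $\beta\ge1$. The choice $A_a=(L_a^*L_a)^{1/2}$, $C=\id$ is admissible by Section~\ref{ss:geo}, and gives $\beta\le1$.
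\end{proof}

From \eqref{e:beta}, replacing every $L_a$ by $PL_aP'$ with $P,P'$ invertible multiplies $\beta$ by $|\det P\det P'|$. Suppose the $L_a$ commute and are diagonalizable over $\mathbb C$, with joint eigenvalues $\lambda_{a,m}$. After a real change of basis they are normal, and dividing them by $\sum_a(L_a^*L_a)^{1/2}$ gives \eqref{e:geometric}. Thus
\[
\beta(\mathbf L)=\prod_{m=1}^n\sum_{a=1}^k|\lambda_{a,m}|,
\]
which is the constant of \cite{KP,ConlonLim}.

\subsection{Forward forms against convolutions}
Inverse Brascamp--Lieb forms arise by taking one of the $T_j$ to be the identity. The next result extends the sharp reverse Young inequality of \cite{BL}, which corresponds to the case where the $B_a$ are coordinate projections and the exponents are equal.

\begin{corollary}\label{c:young}
Let $0<r<1$ and $0<p<\infty$, and let $B_a:\R^n\to\R^m$ be surjections with trivial common kernel. Then centred gaussians determine the best constant in
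\[
\bigg\|\prod_{a=1}^kf_a\circ B_a\bigg\|_{L^p(\R^n)}\le C\,\|f_1*\cdots*f_k\|_{L^r(\R^m)}.
\]
\end{corollary}

\begin{proof}
Take $I=1$, $d_1=1/p$, $T_1=\id$, $c_1=1$, $T_2x=\sum_ax_a$ and $c_2=\frac1r-1$. Write $f=f_1*\cdots*f_k$. By monotone convergence we may assume that the $f_a$ are bounded with bounded support. The functions
\[
h_2=(f+\varepsilon\gamma_{\id})^r,\qquad h_1(x)=h_2(T_2x)^{-c_2}\prod_af_a(x_a)
\]
are admissible, and $\int h_1\le\int h_2$. Theorem~\ref{t:main} and the limit $\varepsilon\to0$ give the inequality with $C=\Cg(\mathfrak D)$.

Conversely, for any admissible gaussians, H\"older's inequality gives $\|f\|_r\le(\int h_1)(\int h_2)^{c_2}$. So gaussian $f_a$ already force $C\ge\Cg(\mathfrak D)$.
\end{proof}

\subsection{Capacity as a sharp constant}
Consider a bipartite quiver with a linear map $V_a:E_i\to E(j)$ attached to each arrow $a:i\to j$. Assume that every vertex $i$ has an arrow, that the maps into each $E(j)$ are jointly surjective, and that $\sum_id_i\dim E_i=\sum_jc_j\dim E(j)$. Define
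\[
\mathrm{cap}:=\inf_{\Sigma_i>0}\frac{\prod_j\det\big(\sum_i\sum_{a:i\to j}V_a\Sigma_iV_a^*\big)^{c_j}}{\prod_i(\det\Sigma_i)^{d_i}}.
\]

\begin{corollary}\label{c:capacity}
Let the $X_a$ be independent, with $X_a$ of law $\mu_i$ whenever $a$ starts at $i$. Then
\[
\sum_jc_j\,\hh\bigg(\sum_i\sum_{a:i\to j}V_aX_a\bigg)\ge\sum_id_i\hh(\mu_i)+\frac12\log\mathrm{cap},
\]
and the constant is sharp.
\end{corollary}

\begin{proof}
Take $B_a=\id$ and $\cI=\{\cA\}$ in Theorem~\ref{t:ent}. There is only one $\cI$-coupling, and evaluating on gaussians gives $\log\Cg=-\frac12\log\mathrm{cap}$.
\end{proof}

With one vertex on each side and $d_1=c_1=1$, the number $\mathrm{cap}$ is Gurvits's capacity of the operator $\Sigma\mapsto\sum_aV_a\Sigma V_a^*$. In particular, $\hh(\sum_aV_aX_a)\ge\hh(X_1)$ for independent identically distributed $X_a$ whenever $\sum_aV_a^*V_a=\sum_aV_aV_a^*=\id$. This is the quadratic analogue of \eqref{e:geoent}.

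In this fully independent case, it appears that one could also apply \cite{AJN} to a covering quiver without multiple arrows. We see no such reduction for Theorem~\ref{t:main}, where the coupling has to be chosen.

\subsection{Finiteness of the constant}
The criterion takes the form familiar from \cite{BCCT,CL,Hu}, and we use their method. For subspaces $V_i\subseteq E_i$, write $\mathbf BV=\bigoplus_i\bigoplus_{a\in\cA_i}B_aV_i$.

\begin{proposition}\label{p:finite}
Let the $T_j$ be surjective. Then $\Cg(\mathfrak D,\cI)<\infty$ if and only if
\[
\sum_id_i\dim V_i\le\sum_jc_j\dim T_j(\mathbf BV)
\]
for all subspaces $V_i\subseteq E_i$, with equality when $V_i=E_i$ for every $i$.
\end{proposition}

\begin{proof}
Let $\mu_i$ be the law of a $\Sigma_i$-gaussian, and let $D=\bigoplus_i\bigoplus_{a\in\cA_i}B_a\Sigma_iB_a^*$. The independent coupling has covariance $D/(2\pi)$, and every coupling has covariance at most $|\cA|D/(2\pi)$. By Theorem~\ref{t:ent}, finiteness is therefore equivalent to a uniform lower bound for
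\begin{equation}\label{e:finite}
\sum_jc_j\log\det(T_jDT_j^*)-\sum_id_i\log\det\Sigma_i.
\end{equation}
Testing with $\Sigma_i=\lambda\,\id$, and with $\Sigma_i=\id+\lambda P_{V_i}$ for the orthogonal projections $P_{V_i}$, shows that the conditions are necessary.

Conversely, list the eigenvectors $e_1,\dots,e_N$ of all the $\Sigma_i$ so that the eigenvalues satisfy $\lambda_1\ge\dots\ge\lambda_N$, with $e_m\in E_{i(m)}$. Let $V^m$ be the family of subspaces spanned by $e_1,\dots,e_m$, and let $r_j(m)=\dim T_j(\mathbf BV^m)$. Choose a basis of $E(j)$ greedily, in increasing order of $m$, from the vectors $T_jB_ae_m$ with $a\in\cA_{i(m)}$. The Cauchy--Binet formula gives
\[
\det(T_jDT_j^*)\ge\kappa\prod_m\lambda_m^{r_j(m)-r_j(m-1)}
\]
for some $\kappa>0$. For all nearby ordered eigenbases, the same selection gives this bound with $\kappa/2$ and the same exponents.

By summation by parts and the equality in the hypothesis, \eqref{e:finite} is at least a constant plus
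\[
\sum_{m<N}\bigg(\sum_jc_jr_j(m)-\sum_id_i\dim V^m_i\bigg)\log\frac{\lambda_m}{\lambda_{m+1}},
\]
and this sum is non-negative. The set of ordered orthonormal eigenbases is compact, so the constant may be chosen uniformly.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJN} V. Anantharam, V. Jog, C. Nair, \emph{Unifying the Brascamp--Lieb inequality and the entropy power inequality}, IEEE Trans. Inform. Theory \textbf{68} (2022).

\bibitem{AC} E. Aras, T. A. Courtade, \emph{Entropy inequalities and Gaussian comparisons}, arXiv:2206.14182.

\bibitem{Barthe} F. Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. \textbf{134} (1998).

\bibitem{BW} F. Barthe, P. Wolff, \emph{Positive Gaussian kernels also have Gaussian minimizers}, Mem. Amer. Math. Soc. \textbf{276} (2022).

\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ, T. Tao, \emph{The Brascamp--Lieb inequalities: finiteness, structure and extremals}, Geom. Funct. Anal. \textbf{17} (2008).

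\bibitem{BN} N. Bez, S. Nakamura, \emph{Regularized Brascamp--Lieb inequalities}, arXiv:2110.02841.

\bibitem{Borell} C. Borell, \emph{Diffusion equations and geometric inequalities}, Potential Anal. \textbf{12} (2000).

\bibitem{BL} H. J. Brascamp, E. H. Lieb, \emph{Best constants in Young's inequality, its converse, and its generalization to more than three functions}, Adv. Math. \textbf{20} (1976).

\bibitem{CLL} E. A. Carlen, E. H. Lieb, M. Loss, \emph{A sharp analog of Young's inequality on $S^N$ and related entropy inequalities}, J. Geom. Anal. \textbf{14} (2004).

\bibitem{CD} C. Chindris, H. Derksen, \emph{The capacity of quiver representations and the Anantharam--Jog--Nair inequality}, arXiv:2306.06790.

\bibitem{ConlonLim} D. Conlon, J. Lim, \emph{Sums of algebraic dilates}, preprint (2025).

\bibitem{CL} T. A. Courtade, J. Liu, \emph{Euclidean forward-reverse Brascamp--Lieb inequalities: finiteness, structure and extremals}, J. Geom. Anal. \textbf{31} (2021).

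\bibitem{Follmer} H. F\"ollmer, \emph{Time reversal on Wiener space}, Lecture Notes in Math. \textbf{1158}, Springer, 1986.

\bibitem{GGOW} A. Garg, L. Gurvits, R. Oliveira, A. Wigderson, \emph{Algorithmic and optimization aspects of Brascamp--Lieb inequalities, via operator scaling}, Geom. Funct. Anal. \textbf{28} (2018).

\bibitem{Gurvits} L. Gurvits, \emph{Classical complexity and quantum entanglement}, J. Comput. System Sci. \textbf{69} (2004).

\bibitem{Hu} N. Hu, \emph{Quiver Brascamp--Lieb inequalities}, arXiv:2402.14291.

\bibitem{KP} D. Krachun, F. Petrov, \emph{On the size of $A+\lambda A$ for algebraic $\lambda$}, Mosc. J. Comb. Number Theory \textbf{12} (2023).

\bibitem{Lehec} J. Lehec, \emph{Representation formula for the entropy and functional inequalities}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{49} (2013).

\bibitem{LehecBL} J. Lehec, \emph{Short probabilistic proof of the Brascamp--Lieb and Barthe theorems}, Canad. Math. Bull. \textbf{57} (2014).

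\bibitem{Lieb} E. H. Lieb, \emph{Gaussian kernels have only Gaussian maximizers}, Invent. Math. \textbf{102} (1990).

\bibitem{LCCV} J. Liu, T. A. Courtade, P. Cuff, S. Verd\'u, \emph{A forward-reverse Brascamp--Lieb inequality: entropic duality and Gaussian optimality}, Entropy \textbf{20} (2018).

\bibitem{MNT} E. Milman, S. Nakamura, H. Tsuji, \emph{The Gaussian conjugate Rogers--Shephard inequality}, arXiv:2602.07981.

\bibitem{Shenfeld} Y. Shenfeld, \emph{Matrix displacement convexity along density flows}, Arch. Ration. Mech. Anal. \textbf{248} (2024).

\bibitem{Zhang} Y. Zhang, \emph{On the heat semigroup approach to the geometric forward-reverse Brascamp--Lieb inequality}, arXiv:2503.13758.

\end{thebibliography}

\end{document}
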